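\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\KF}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gr}{\mathrm{gr}\,}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
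\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Toeplitz Operators and Groups of Contactomorphisms]
{Toeplitz Operators and Arbitrary Groups of Contactomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 19K56, 58J40, 22D55}

\begin{document}

\begin{abstract}
The Szeg\H{o} projection and the Dirac operator of a contact manifold are known to have the same equivariant $K$-homology class when a group acts isometrically.
We compare them for an arbitrary locally compact group of contactomorphisms.
The Szeg\H{o} class is then the class of an equivariant extension, and lies in $E$-theory.
We prove that the Dirac class is its product with Kasparov's $\gamma$-element for the symplectic group.
In dimension three the two classes are therefore always equal.
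In every higher dimension they can differ: we give a compact contact manifold and a discrete group for which no equivariant Fredholm module represents the Szeg\H{o} class.
From dimension seven on, the difference is detected by the index of a Toeplitz operator.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a cooriented contact manifold of dimension $2n+1\ge 3$, with contact hyperplane bundle $H$.
Let $G$ be a second countable locally compact group acting on $M$, continuously in the $C^\infty$ topology, by contactomorphisms that preserve the coorientation.
Both $M$ and $G$ may be noncompact, and there may be no invariant contact form or metric.
We ask whether the Szeg\H{o} projection $S$ and the Spin$^c$ Dirac operator $D$ have the same $G$-equivariant class.

The index of a Toeplitz operator $SfS$ on a strictly pseudoconvex boundary was computed by Boutet de Monvel \cite{Bo79}. Baum, Douglas and Taylor \cite{BDT89} expressed his theorem as the identity
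\[ [D]=[S]\qquad\text{in } K_1(M). \]
For general contact manifolds see \cite{EM98,BvE14}, and for families see \cite{CR26}.
Gorokhovsky and van Erp \cite{GvE26a} prove the identity in $K_1^G(M)$ when $M$ and $G$ are compact, and use it to obtain fixed point formulas \cite{GvE26a,GvE26b}.

The most general result we know is that of Deeley, Goffeng, Masters and Rezaei \cite{DGMR26}, on groupoid actions on families of compact contact manifolds.
They prove the identity when a contact form and a compatible complex structure are invariant.
If no complex structure is invariant, then $S$ is not invariant modulo compact operators.
In that case they assume that the acting groupoid has a $\gamma$-element, use it to define regularized Szeg\H{o} and Dirac classes by passing to a proper action, and show that the regularized classes agree.

We consider a single manifold rather than a family, and go further in two respects:
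\begin{itemize}
\item We show that the Szeg\H{o} class exists for every action, without regularization, and we express the Dirac class in terms of it.
\item We show that $[D]=[S]$ holds for all actions in dimension three, and in no higher dimension.
\end{itemize}

\begin{theorem}\label{thm:main}
For every action as above,
\[ [D]=\gamma_M\cdot[S]\qquad\text{in } E_1^G(\cA,\CC). \]
Moreover $\gamma_M=1$, and hence $[D]=[S]$, in each of the following cases.
\begin{enumerate}
\item[(a)] $\dim M=3$.
\item[(b)] $G$ preserves a complex structure on $H$ for which the Levi form is Hermitian with at most one negative eigenvalue.
\item[(c)] $G$ has the Haagerup property, or the action is amenable.
\end{enumerate}
\end{theorem}
In this statement:
\begin{itemize}
\item $\cA$ is the algebra of Hermite symbols in the Heisenberg calculus. It is a bundle of compact operators over $M$. If $G$ preserves a compatible complex structure, $\cA$ is equivariantly Morita equivalent to $C_0(M)$.
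\item $[S]$ is the class of the extension of $\cA$ by the compact operators on $L^2(M)$. This extension is invariant under all contactomorphisms that preserve the coorientation.
\item $[D]\in KK_1^G(\cA,\CC)$ is the transverse fundamental class of $M$, constructed by the method of Connes \cite{Co86} and Hilsum--Skandalis \cite{HS87}.
\item $\gamma_M\in KK^G(\cA,\cA)$ is an idempotent obtained from the $\gamma$-element of $\Sp(2n,\RR)$. It comes from the structure group of $M$, so $G$ itself need not have a $\gamma$-element.
\end{itemize}
For a proper action, $[S]$ and $[D]$ are the usual classes and the equality holds in $K_1^G(M)$ (Remark \ref{rem:proper}). So Theorem \ref{thm:main} contains the main theorem of \cite{GvE26a}.
For compact $M$, the isometric case of (b) and a regularized form of (c) are in \cite{DGMR26}.

One would like to remove $\gamma_M$ from the formula in all cases. This cannot be done, and no other definition of the Dirac class as a Kasparov class would help.

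\begin{theorem}\label{thm:counter}
Let $n\ge2$. Let $M$ be the compact Heisenberg nilmanifold of dimension $2n+1$ of section \ref{sec:nil}, with its action of $G=\Mp(2n,\ZZ)$.
Then $\cA$ is equivariantly Morita equivalent to $C(M)$, and no nonzero multiple of $[S]$ lies in the image of
\[ K_1^G(M)\to E_1^G(C(M),\CC). \]
In particular $[S]-[D]$ has infinite order.
\end{theorem}

The action in Theorem \ref{thm:counter} preserves a contact form, and $G$ has a $\gamma$-element. So even for such actions, regularization can change the Szeg\H{o} class.

For this action an invertible element $u$ of the full crossed product $C(M)\rtimes G$ defines a Fredholm Toeplitz operator $T_u$ ``with shifts''. Boutet de Monvel's theorem would say that its index is the pairing of $u$ with the Dirac class.

\begin{theorem}\label{thm:index}
Let $M$ and $G$ be as in Theorem \ref{thm:counter}, with $n\ge3$. There is a unitary $u\in C(M)\rtimes G$ with
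\[ \Ind T_u=-1,\qquad \langle [u],[D]\rangle=0. \]
\end{theorem}
We do not know whether such a $u$ exists for $n=2$.

The proof of Theorem \ref{thm:main} starts from the method of \cite{vE10,BvE14,GvE26a}, in which the classical and Heisenberg calculi are connected by a deformation, and the Bott generator is quantized to the vacuum projection as in \cite{ENN93}.
The deformation is equivariant for the whole symplectic group, but the Bott generator is equivariant only for $U(n)$. The $\gamma$-element accounts for the difference.

Theorem \ref{thm:counter} rests on property (T). The Hardy space of the nilmanifold is a sum of finite dimensional projective representations of the kind used by Ioana, Spaas and Wiersma \cite{ISW20} to disprove the local lifting property.
Kazhdan projections were used by Skandalis \cite{Sk91} to show that $KK$ is not half exact, and by Manuilov and Thomsen \cite{MT07} to obstruct homotopies of extensions.
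Here we use one to build a Fredholm operator on the tensor square of an extension, whose index obstructs the vanishing of its $E$-theory class.

Section \ref{sec:heis} sets up the Heisenberg group, the frame bundle and the $\gamma$-element.
Section \ref{sec:bott} proves the model case of Theorem \ref{thm:main}.
The two classes are defined in section \ref{sec:classes} and compared in section \ref{sec:compare}.
Theorems \ref{thm:counter} and \ref{thm:index} are proved in section \ref{sec:nil}.
The general facts about $E$-theory that we need are in the appendices.

\section{The Heisenberg Group and the $\gamma$-element}\label{sec:heis}

We write $x\cdot y$ for the composition of $x\in E^G_*(A,B)$ and $y\in E^G_*(B,C)$, and $\otimes$ for external products. A Kasparov class and its image in $E$-theory have the same name. Our signs for the Heisenberg group and for Clifford multiplication are those of \cite{GvE26a}. The symbol of a vector field $Y$ is $iY$.

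\subsection{The Heisenberg group}
Let $V=\CC^n$ with its standard symplectic form $\omega$, so that $\omega(v,iv)>0$ for $v\neq0$. Put $\Sp=\Sp(V)$ and $K=U(n)$. The Heisenberg group is $\Heis=V\times\RR$ with
\[ (v,t)(v',t')=(v+v',\,t+t'-\tfrac12\omega(v,v')). \]
For $\lambda>0$ let $\pi_\lambda$ be the irreducible representation with central character $e^{i\lambda t}$. We realize all of these on the Bargmann--Fock space $\cF$, with $\pi_\lambda(v,t)=\pi_1(\sqrt\lambda\,v,\lambda t)$. See \cite{Fo89}.

Write $\KF=\cK(\cF)$, and let $s\in\KF$ be the vacuum projection. The group $\Sp$ acts on $\KF$ through the metaplectic representation $\mu$ of its double cover. The restriction of this action to $K$ is implemented by the standard action of $K$ on $\cF$, which fixes the vacuum vector.

The representations $\pi_\lambda$ identify $C_0((0,\infty),\KF)$ with an ideal in $C^*(\Heis)$.

\subsection{Contact frames}
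Let $L$ be the connected Lie group of linear maps of $V\oplus\RR$ of the form
\[ \begin{bmatrix} ra&b\\0&r^2\end{bmatrix}\qquad a\in\Sp,\quad r>0,\quad b\in V. \]
Its maximal compact subgroup is $K$. For $t\in[0,1]$ let $W_t$ be the representation of $L$ on $V\oplus\RR$ in which $b$ is replaced by $tb$. For $t>0$ the map $\mathrm{diag}(t,t^2)$ is an isomorphism $W_t\cong W_1$. The action on $W_0$ is by automorphisms of $\Heis$. We let $L$ act on $\KF$ through $a\in\Sp$.

The cone extension
\begin{equation}\label{eq:cone}
0\to C_0((0,\infty),\KF)\to C_0((0,\infty],\KF)\to\KF\to0
\end{equation}
is $L$-equivariant, where $r$ acts by dilating $\lambda$. Its class, followed by the inclusion of the ideal in $C^*(\Heis)$, is an element
\[ \iota\in E_1^L(\KF,C^*(\Heis)). \]

A \emph{contact frame} at $x\in M$ is an isomorphism $V\oplus\RR\to T_xM$ such that, for some positive contact form $\theta$, it maps $(V,\omega)$ to $(H_x,d\theta)$ and $(0,1)$ to a vector on which $\theta=1$. Contact frames form a principal $L$-bundle $Q\to M$, on which $G$ acts by bundle automorphisms.

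If $A$ is an $L$-$C^*$-algebra, let $A_Q$ be the $G$-$C^*$-algebra of $C_0$ sections of $Q\times_LA$. This construction acts on Kasparov cycles, and by (E4) of Appendix \ref{app:E} it acts on $E$-theory. We obtain compatible functors
\[ KK^L\to KK^G,\qquad E^L\to E^G,\qquad x\mapsto x_Q. \]
If $Q$ has a $G$-invariant reduction to a closed subgroup, then $x_Q$ depends only on the restriction of $x$ to that subgroup.

We have $C_0(W_1^*)_Q=C_0(T^*M)$ and $C^*(\Heis)_Q=C^*(T_HM)$, where $T_HM$ is the bundle of osculating Heisenberg groups. We define
\[ \cA=\KF_Q. \]

\subsection{The $\gamma$-element}\label{sec:gamma}
Let $X=T^*(L/K)$. It is a proper $L$-manifold with an invariant almost Hermitian structure. Let $d\in KK^L(C_0(X),\CC)$ be the class of its Spin$^c$ Dirac operator. We use the following results of Kasparov \cite[\S5]{Ka88}.
\begin{itemize}
\item There is $\eta\in KK^L(\CC,C_0(X))$ with $d\cdot\eta=1$. The idempotent $\gamma=\eta\cdot d\in KK^L(\CC,\CC)$ restricts to $1$ over $K$.
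\item Every almost connected group has such an element $\gamma$. It is preserved by pullback along homomorphisms with amenable kernel and closed image.
\end{itemize}
In particular $\gamma$ is the pullback of $\gamma_{\Sp}$ along $L\to\Sp$. We write $\gamma x$ for the external product of $\gamma$ with $x$, and put
\[ \gamma_M=(\gamma\otimes1_\KF)_Q\in KK^G(\cA,\cA). \]

The next lemma is Kasparov's argument, transferred to $E$-theory.

\begin{lemma}\label{lem:res}
If $x,y\in E_*^L(A,B)$ have the same restriction to $K$, then $\gamma x=\gamma y$.
\end{lemma}
\begin{proof}
We have $\gamma x=(\eta\otimes1_A)\cdot(1_{C_0(X)}\otimes x)\cdot(d\otimes1_B)$.
Write $X=L\times_KY$, where $Y$ is the cotangent space at the base point. The functor $A\mapsto C_0(X)\otimes A$ is naturally isomorphic to the following one: restrict to $K$, tensor with $C_0(Y)$, and form the bundle associated to $L\to L/K$. So $1_{C_0(X)}\otimes x$ depends only on the restriction of $x$.
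\end{proof}

\section{Bott Periodicity for the Symplectic Group}\label{sec:bott}

\subsection{Thom classes}\label{sec:thom}
As a representation of $K$, each $W_t$ is $V\oplus\RR$. It has the Spin$^c$ structure with spinors $\Lambda^\bullet V$ and Clifford multiplication
\[ c(z,\lambda)=\begin{bmatrix}\lambda&c(z)\\c(z)&-\lambda\end{bmatrix}. \]
Let $\tau\in KK_1^K(\CC,C_0(W_t^*))$ be its Thom class, and let $m\in KK^K(\KF,\CC)$ be the Morita equivalence $\cF$.

Induce these classes to $L/K$, and pull them back along $X\to L/K$. Since $\KF$ and $W_t$ carry actions of $L$, we obtain
\[ \tilde m\in KK^L(C_0(X)\otimes\KF,C_0(X)),\qquad \tilde\tau_t\in KK_1^L(C_0(X),C_0(X\times W_t^*)). \]
Here $\tilde\tau_t$ is the Thom class of the bundle $X\times W_t\to X$, for an $L$-invariant metric and Spin$^c$ structure that vary over $X$. Define
\begin{equation}\label{eq:beta}
\beta_t=(\eta\otimes1)\cdot\tilde m\cdot\tilde\tau_t\cdot(d\otimes1)\in KK_1^L(\KF,C_0(W_t^*)).
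\end{equation}

\begin{lemma}\label{lem:beta}
We have $\gamma\beta_t=\beta_t$, and the restriction of $\beta_t$ to $K$ is $m\cdot\tau$.
\end{lemma}
\begin{proof}
The first claim follows from $\gamma\cdot\eta=\eta\cdot d\cdot\eta=\eta$.
The space $L/K$ is $K$-equivariantly contractible, so the map $X\to L/K$ is $K$-homotopic to a constant. Over $K$ we therefore have $\tilde m\cdot\tilde\tau_t=1_{C_0(X)}\otimes(m\cdot\tau)$, and $\eta\cdot d=1$.
\end{proof}

\subsection{Quantization of the Thom class}
The family $\{W_t\}$ is a deformation in the sense of Appendix \ref{app:E}. So is the family of groups $\Heis_\epsilon$ obtained by replacing $\omega$ with $\epsilon\omega$. They define
\[ \kappa\in E^L(C_0(W_0^*),C_0(W_1^*)),\qquad \delta\in E^L(C_0(W_0^*),C^*(\Heis)). \]

\begin{proposition}\label{prop:model}
In $E^L$ we have $\beta_0\cdot\kappa=\beta_1$ and $\beta_0\cdot\delta=\gamma\iota$.
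\end{proposition}
\begin{proof}
By Lemmas \ref{lem:res} and \ref{lem:beta} it suffices to prove, over $K$, that
\[ m\cdot\tau\cdot\kappa=m\cdot\tau,\qquad m\cdot\tau\cdot\delta=\iota. \]
The first identity holds because $\{W_t\}$ is a constant family of $K$-modules. The inverse of $m$ is $[s]\in K_0^K(\KF)$, so the second identity reads $\tau\cdot\delta=[s]\cdot\iota$.

The class $\tau$ is the product of the Bott class $b\in K^0_K(V^*)$ with the class of the cycle $\lambda(1+\lambda^2)^{-1/2}$ in $K^1(\RR)$. The latter is the image of the class $x\in K^1((0,\infty))$ of the scalar cone extension.

The fiber of $C^*(\Heis_\epsilon)$ over $\lambda$ is the twisted group algebra $C^*(V,\epsilon\lambda\omega)$. Rescale $V$ by $\sqrt\lambda$. The part of the deformation over $\lambda>0$ then becomes the tensor product of $C_0(0,\infty)$ with the Weyl deformation $\{C^*(V,\epsilon\omega)\}$ from $C_0(V^*)$ to $\KF$. At $\epsilon=0$ the rescaling is homotopic to the identity.

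The Weyl deformation maps $b$ to $[s]$. This is Bott periodicity in the form of \cite{ENN93}; see \cite[\S3]{GvE26a} for the $K$-equivariant statement. (The Weyl quantization of $c(z)$ has one dimensional kernel, spanned by the vacuum in degree zero.)
So $\tau\cdot\delta$ is the image in $K_1^K(C^*(\Heis))$ of $x\otimes[s]$. By (\ref{eq:cone}) this is $[s]\cdot\iota$.
\end{proof}

\section{The Szeg\H{o} Class and the Dirac Class}\label{sec:classes}

\subsection{Filtered manifolds}
Let $N$ be a filtered manifold, and let $G$ act on $N$ preserving the filtration. The tangent groupoid $\TT N$ of \cite{vEY17}, restricted to $t\in[0,1]$, is a $G$-equivariant deformation from the bundle of osculating groups $\TT_0N$ to the pair groupoid $N\times N$. Using the Morita equivalence $\cK(L^2N)\sim\CC$, it defines
\[ \Op_N\in E^G(C^*(\TT_0N),\CC). \]
We use half-densities throughout, so that $G$ acts unitarily. For $N=M$ we write $\TT_eM$ and $\Op_e$ for the trivial filtration, and $\TT_HM$ and $\Op_H$ for the contact filtration.

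Let $\mathbf\Psi^j$ be the space of properly supported fibered distributions on the tangent groupoid that are homogeneous of weight $j$ for the zoom action, modulo smooth densities. Their restrictions to $t=1$ are the pseudodifferential operators of order $j$. We use these properties from \cite{vEY19}.
\begin{itemize}
\item $\mathbf\Psi^j$ is closed under adjoints, and weights add under convolution.
\item The principal symbol, which is restriction to $t=0$ modulo smooth densities, is multiplicative and surjective. An element of $\mathbf\Psi^0$ with symbol zero lies in $t\mathbf\Psi^{-1}$ modulo smooth densities.
\item Elements of sufficiently negative weight are continuous.
\end{itemize}

We need two $C^*$-algebras $\Sigma$ of order zero symbols.
If the osculating groups are abelian, then $C^*(\TT_0N)=C_0(\gr T^*N)$, and $\Sigma$ is the algebra of $C_0$ functions on the space of nonzero dilation orbits in $\gr T^*N$.
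If $N=M$ with the contact filtration, then $\Sigma=\cA$. Here an element $a\in\KF$ with Schwartz class Weyl symbol stands for the Heisenberg symbol that equals $a$ in the representations $\pi_\lambda$, $\lambda>0$, and vanishes in all other irreducible representations. These are the Hermite symbols of Epstein and Melrose.
In both cases the smooth compactly supported symbols form a dense $*$-subalgebra that is stable under holomorphic functional calculus.

For a $C^*$-algebra $B$, let $\cQ(B)$ be its multiplier algebra modulo $B$. For a Hilbert space $\cH$, let $\cQ(\cH)$ be the Calkin algebra.

\begin{lemma}\label{lem:q}
There is a $G$-equivariant $*$-homomorphism
\[ q:\Sigma\to\cQ(C^*(\TT N)) \]
that maps a smooth compactly supported symbol to the class of any element of $\mathbf\Psi^0$, compactly supported in $N$, that has this symbol. The same holds with coefficients in an equivariant Hermitian vector bundle.
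\end{lemma}
\begin{proof}
This is H\"ormander's square root argument. If $\mathbb R'\in\mathbf\Psi^{-1}$ is compactly supported in $N$, a high power of $\mathbb R'^*\mathbb R'$ is a continuous compactly supported density over $[0,1]$. By repeated use of the Cauchy--Schwarz inequality, $\mathbb R'$ is a bounded multiplier of $C^*(\TT N)$. It then lies in $C^*(\TT N)$, because that power does. So every compactly supported element of $\mathbf\Psi^0$ with symbol zero lies in $C^*(\TT N)$.

Let $\mathbb P$ have symbol $\sigma$, and let $C>\|\sigma\|$. Write $(C^2-\sigma^*\sigma)^{1/2}=C+\sigma'$, and let $\mathbb P'$ have symbol $\sigma'$. Then
\[ C^2-\mathbb P^*\mathbb P-(C+\mathbb P')^*(C+\mathbb P')\in C^*(\TT N). \]
Hence $\mathbb P$ is a bounded multiplier, and its class in $\cQ(C^*(\TT N))$ has norm at most $C$. So $q$ is well defined and contractive on smooth symbols, and extends to $\Sigma$. It is equivariant because the calculus is natural.
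\end{proof}

\subsection{The Szeg\H{o} class}
Take $\Sigma=\cA$. Evaluating $q$ at $t=1$ gives an equivariant homomorphism $\cA\to\cQ(L^2M)$, which assigns to a symbol an operator with that symbol. It is the Busby invariant of an extension
\begin{equation}\label{eq:hermite}
0\to\cK(L^2M)\to\Psi_+\to\cA\to0.
\end{equation}

\begin{definition}
The Szeg\H{o} class $[S]\in E_1^G(\cA,\CC)$ is the class of the extension (\ref{eq:hermite}).
\end{definition}

Suppose $G$ preserves a compatible complex structure $J$. The vacuum projections then form an invariant multiplier $s_J$ of $\cA$, and $f\mapsto fs_J$ embeds $C_0(M)$ in $\cA$ as a full corner. The pullback of (\ref{eq:hermite}) to $C_0(M)$ has Busby invariant $f\mapsto fS$, where $S$ is a Szeg\H{o} projection, or any bounded self-adjoint Heisenberg operator with symbol $s_J$. So in this case $[S]$ is the class of the Fredholm module $(L^2M,2S-1)$, as in \cite{GvE26a}.

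\begin{proposition}\label{prop:S}
$[S]=\iota_Q\cdot\Op_H$.
\end{proposition}
\begin{proof}
Let $y\in E_1^G(\cA,C^*(\TT_HM))$ be the class of the extension with Busby invariant $q$. By naturality of extension classes, $y\cdot\ev_1=[S]$.

At $t=0$, an element of $\mathbf\Psi^0$ with Hermite symbol $a$ agrees modulo $C^*(T_HM)$ with the multiplier $\psi(\lambda)a$, where $\psi=0$ for $\lambda\le1$ and $\psi=1$ for $\lambda\ge2$. Thus the bundle of extensions (\ref{eq:cone}) maps to the extension at $t=0$, and $y\cdot\ev_0=\iota_Q$. Since $\Op_H=\ev_0^{-1}\cdot\ev_1$, the result follows.
\end{proof}

\subsection{Clifford symbols}
Now let $N$ have abelian osculating groups. Assume that $\gr TN$ has a $G$-invariant metric and a $G$-equivariant Spin$^c$ structure, with Thom class
\[ \tau_N\in KK^G_{\dim N}(C_0(N),C_0(\gr T^*N)). \]
Every nonzero dilation orbit meets the unit sphere bundle once. So Clifford multiplication on the unit sphere bundle defines a $G$-invariant symbol $\sigma$ of order zero, with $\sigma=\sigma^*$ and $\sigma^2=1$.

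\begin{lemma}\label{lem:clifford}
There is a self-adjoint operator $F_N$ with symbol $\sigma$ that defines a class $[F_N]\in KK^G_{\dim N}(C_0(N),\CC)$, and $[F_N]=\tau_N\cdot\Op_N$.
\end{lemma}
\begin{proof}
Choose a locally finite partition of unity $\sum\varphi_i^2=1$ with $\varphi_i\in C_c^\infty(N)$. Choose $\psi_i\in C_c^\infty(N,[0,1])$ with $\psi_i\varphi_i=\varphi_i$. Lift $q(\psi_i\sigma)$ to a self-adjoint contraction $\mathbb F_i$ on the Hilbert $C^*(\TT N)$-module of spinors, odd if $\dim N$ is even. Put $\mathbb F=\sum\varphi_i\mathbb F_i\varphi_i$.

For $f\in C_c^\infty(N)$, both $f\mathbb F$ and $\mathbb Ff$ lift $q(f\sigma)$. Therefore $[f,\mathbb F]$, $f(\mathbb F^2-1)$ and $f(g(\mathbb F)-\mathbb F)$ are compact, and $f\mathbb F$ is $G$-continuous by (E5). So $\mathbb F$ defines a class in $KK^G_{\dim N}(C_0(N),C^*(\TT N))$.

Let $F_N$ be its value at $t=1$. Its value at $t=0$ is a function on $\gr T^*N$ asymptotic to $\sigma$. Deforming the weights of the dilations to $1$ shows that this function represents $\tau_N$.
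\end{proof}

For the trivial filtration, $[F_N]$ is the class of the Spin$^c$ Dirac operator of $N$. In particular
\begin{equation}\label{eq:d}
d=\tau_X\cdot\Op_X\qquad\text{in } E^L(C_0(X),\CC).
\end{equation}

\subsection{The Dirac class}
There is in general no invariant metric on $M$. Following Connes \cite{Co86}, we pass to a bundle over $M$ on which the tangent space of $M$ has a tautological metric. Let
\[ P=Q\times_LX. \]
Filter $P$ by its vertical tangent bundle $\cV\subset TP$, with $\cV$ in degree $1$ and $TP/\cV$ in degree $2$. This gives the calculus of \cite{HS87,CM95}. The osculating groups are abelian because $\cV$ is integrable, and
\[ \gr TP=Q\times_L(TX\times W_1). \]
The $L$-invariant metrics and Spin$^c$ structures of the bundles $TX$ and $X\times W_1$ over $X$ give $G$-invariant ones on $\gr TP$. As $P$ has odd dimension, Lemma \ref{lem:clifford} provides $[F_P]\in KK_1^G(C_0(P),\CC)$.

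\begin{definition}
The Dirac class is the Kasparov product
\[ [D]=\big((\eta\otimes1_\KF)\cdot\tilde m\big)_Q\cdot[F_P]\in KK_1^G(\cA,\CC). \]
\end{definition}

Remark \ref{rem:proper} shows that this is the class of the Dirac operator when the action is isometric.

\section{Comparison of the Two Classes}\label{sec:compare}

\subsection{Two squares}
We apply Lemma \ref{lem:square} to two deformations of groupoids. The first application goes back to van Erp \cite{vE10}.

\begin{proposition}\label{prop:square1}
$\kappa_Q\cdot\Op_e=\delta_Q\cdot\Op_H$.
\end{proposition}
\begin{proof}
Take $\cG=\TT_HM$. The edge $t=0$ of its adiabatic groupoid is the bundle with fiber $\{\Heis_\epsilon\}$, and gives $\delta_Q$. The edge $\epsilon=1$ gives $\Op_H$. The edge $t=1$ gives $\Op_e$.

The edge $\epsilon=0$ is the Lie algebroid of $\TT_HM$. A local contact frame $Y_1,\dots,Y_{2n},Y_0$ gives it the frame $tY_1,\dots,tY_{2n},t^2Y_0$ \cite{vEY17}. So it is the bundle $Q\times_L\{W_t\}$, and gives $\kappa_Q$.
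\end{proof}

\begin{proposition}\label{prop:D}
$[D]=(\beta_1)_Q\cdot\Op_e$.
\end{proposition}
\begin{proof}
Take for $\cG$ the pullback of $\TT_eM$ along $P\to M$. Then $\cG_t=P\times P$ for $t>0$, and $\cG_0=Q\times_L(X\times X\times W_1)$.

The edge $t=0$ of the adiabatic groupoid is $Q\times_L(\TT X\times W_1)$. The edge $\epsilon=1$ is Morita equivalent to $\TT_eM$, through the $L^2$ spaces of the fibers of $P\to M$.
In local coordinates $(x,y)$ on $P$, with $x$ on $M$ and $y$ along the fiber, the adiabatic groupoid has the chart
\[ (x,y,\xi,\zeta,\epsilon,t)\mapsto\big((x,y),\,(x+\epsilon t\,\xi,\;y+\epsilon\,\zeta)\big). \]
On the diagonal $\epsilon=t$ this is the standard chart of the tangent groupoid of the filtered manifold $P$. Lemma \ref{lem:square} now gives
\[ \Op_P=(\Op_X\otimes1_{C_0(W_1^*)})_Q\cdot\Op_e. \]
Thom classes are multiplicative, so $\tau_P=(\tilde\tau_1\cdot(\tau_X\otimes1))_Q$. By Lemma \ref{lem:clifford} and (\ref{eq:d}),
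\[ [F_P]=\tau_P\cdot\Op_P=\big(\tilde\tau_1\cdot(d\otimes1)\big)_Q\cdot\Op_e. \]
Substitute this in the definition of $[D]$ and compare with (\ref{eq:beta}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Propositions \ref{prop:D}, \ref{prop:model}, \ref{prop:square1} and \ref{prop:S},
\begin{align*}
[D]&=(\beta_1)_Q\cdot\Op_e=(\beta_0)_Q\cdot\kappa_Q\cdot\Op_e\\
&=(\beta_0)_Q\cdot\delta_Q\cdot\Op_H=(\gamma\iota)_Q\cdot\Op_H=\gamma_M\cdot[S].
\end{align*}
It remains to show that $\gamma_M=1$ in the three cases. Since $\gamma$ is pulled back from $\Sp$, the class $\gamma_M$ is associated to $\gamma_{\Sp}$ and the principal $\Sp$-bundle $Q'=Q\times_L\Sp$.

Julg and Kasparov \cite{JK95} proved that $\gamma=1$ for the groups $SU(p,1)$. By section \ref{sec:gamma} the same holds for their closed connected subgroups. In case (a) we have $\Sp\cong SU(1,1)$. In case (b) the bundle $Q'$ has an invariant reduction to $U(n)$ or $U(n-1,1)$, and both are closed subgroups of $SU(n,1)$.

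In case (c) we work in Le Gall's theory $KK^{G\ltimes M}$ \cite{LG99}, where $\gamma_M=\gamma_Q\otimes_M1_\cA$. By the theorems of Higson--Kasparov \cite{HK01} and Tu \cite{Tu99}, there are a proper $G\ltimes M$-space $Z$, a $G\ltimes Z$-algebra $B$, and classes
\[ a\in KK^{G\ltimes M}(C_0(M),B),\qquad a'\in KK^{G\ltimes M}(B,C_0(M)),\qquad a\cdot a'=1. \]
Then $\gamma_Q=a\cdot(1_B\otimes_M\gamma_Q)\cdot a'$, and the middle factor depends only on the pullback of $\gamma_Q$ to $Z$. Since $Z$ is proper, averaging and polar decomposition give an invariant compatible complex structure on the pullback of $H$. So the pullback of $Q'$ reduces to $K$, over which $\gamma=1$. Hence the middle factor is $1$, and $\gamma_Q=1$. \qed

\begin{remark}\label{rem:proper}
Suppose $G$ preserves a contact form and a compatible complex structure. Then $Q$ has an invariant reduction to $K$. By Lemma \ref{lem:beta}, $(\beta_1)_Q$ is the Morita equivalence $\cA\sim C_0(M)$ followed by the Thom class $\tau_M$. By Proposition \ref{prop:D} and Lemma \ref{lem:clifford}, $[D]$ is then the $E$-theory class of the Spin$^c$ Dirac operator of $M$.

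For a proper action such invariant structures exist, by averaging. In that case $K_1^G(M)\cong E_1^G(C_0(M),\CC)$ by (E1), and we get $[D]=[S]$ in $K_1^G(M)$.
\end{remark}

\begin{remark}
Suppose $G$ has a $\gamma$-element $\gamma_G$, that is, one that factors through a proper $G$-algebra. The argument for (c), with $a\cdot a'=\gamma_G$, gives $\gamma_G\gamma_M=\gamma_G$. Hence $\gamma_G[S]=\gamma_G[D]$. Compare \cite[Corollary 5]{DGMR26}.
\end{remark}

\section{Toeplitz Operators on Heisenberg Nilmanifolds}\label{sec:nil}

\subsection{The Hardy space}
Identify $V=\RR^{2n}$, with $\omega$ unimodular on $\ZZ^{2n}$. Let
\[ \Pi=\ZZ^{2n}\times\tfrac12\ZZ\subset\Heis,\qquad M=\Pi\backslash\Heis,\qquad\theta=dt+\tfrac12\omega(v,dv). \]
The contact form $\theta$ is left invariant, and $M$ is a circle bundle over the torus $V/\ZZ^{2n}$. Let $G=\Mp(2n,\ZZ)$ be the preimage of $\Sp(2n,\ZZ)$ in the metaplectic group. It acts on $M$ by $g(v,t)=(gv,t)$, preserving $\theta$.

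Left invariant frames give $Q=M\times L$, with $G$ acting diagonally through $G\to\Sp\subset L$. So $\cA=C(M)\otimes\KF$. Since $G$ acts on $\cF$ by $\mu$, this algebra is equivariantly Morita equivalent to $C(M)$.

Say that a function $f$ on $M$ has \emph{degree} $k\in\ZZ$ if
\[ f(v,t+t')=e^{4\pi ikt'}f(v,t). \]
Let $L^2_k$ be the space of $L^2$ functions of degree $k$, and let $R$ be the representation of $\Heis$ on $L^2(M)$ by right translation. For $k\ge1$ we have (see \cite{Fo04})
\[ L^2_k=\cH_k\otimes\cF,\qquad R=1\otimes\pi_{4\pi k},\qquad n_k:=\dim\cH_k=(2k)^n. \]
The action of $g\in G$ on $L^2_k$ normalizes $R$ in the same way as $1\otimes\mu(g)$. It therefore equals $\varpi_k(g)\otimes\mu(g)$ for a unitary representation $\varpi_k$ of $G$.

For $a\in\KF$ let $\hat a$ be the operator that is $1\otimes a$ on $L^2_k$ for $k\ge1$, and zero for $k\le0$. Suppose $a$ has Schwartz class Weyl symbol. Then $\hat a$ is right convolution with the distribution whose group Fourier transform is $\psi(\lambda)a$, with $\psi$ as in the proof of Proposition \ref{prop:S}. So $\hat a$ is a Heisenberg operator with constant symbol $a$.

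In particular $S=\hat s$ is a Szeg\H{o} projection. Its range is the Hardy space
\[ \cH=\bigoplus_{k\ge1}\cH_k. \]
Write $T_f=SfS$ and $\varpi=\bigoplus\varpi_k$. Let $A=C(M)\rtimes G$ be the full crossed product.

\begin{lemma}\label{lem:descent}
There is a unital $*$-homomorphism $\varrho:A\to\cQ(\cH)$ with $\varrho(f)=T_f$ and $\varrho(g)=\varpi(g)$. Its class $[\varrho]\in E_1(A,\CC)$ is the image of $[S]$ under descent followed by the trivial representation of $G$.
\end{lemma}
\begin{proof}
The Busby invariant of (\ref{eq:hermite}) is $f\otimes a\mapsto f\hat a$. Let $a=a_1sa_2$ have rank one. Since $f$ commutes with $\hat a_1$ modulo compact operators, $f\hat a$ is congruent to $\hat a_1SfS\hat a_2=T_f\otimes a$ on $\cH\otimes\cF$.

So, apart from the summands $L^2_k$ with $k\le0$ on which it vanishes, the Busby invariant is $f\otimes a\mapsto T_f\otimes a$, and $G$ acts by $\varpi\otimes\mu$. Removing the factor $\cF$ by Morita equivalence, we see that $[S]$ is the class of the equivariant extension with Busby invariant $f\mapsto T_f$, where $G$ acts on $\cH$ by $\varpi$. Descent and the trivial representation turn this extension into $\varrho$.
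\end{proof}

\subsection{A Kazhdan group}
Let $\Gamma=\Pi\rtimes G$, and let $z=(0,\frac12)\in\Pi$, a central element of $\Gamma$. For $l\in\ZZ^{2n}$ put $\chi_l(v,t)=e^{2\pi i\omega(l,v)}$. The formulas
\[ (l,t)\mapsto\chi_l,\qquad g\mapsto g \]
define a homomorphism from $\Gamma$ to the unitary group of $A$, which is trivial on $z$.

\begin{lemma}\label{lem:lift}
Each $\varpi_k$ extends to an irreducible representation of $\Gamma$ in which $z$ acts as $e^{-\pi i/2k}$. For every $h\in\Gamma$, the operator $\varpi(h)$ lifts $\varrho(h)$.
\end{lemma}
\begin{proof}
For $(l,t)\in\Pi$ let $y=(l/2k,\,t/4k^2)\in\Heis$. The map $(l,t)\mapsto y$ is a homomorphism that commutes with $G$. The commutator of $y$ with an element of $\Pi$ lies in $\{0\}\times\frac1{2k}\ZZ$, which acts trivially on $L^2_k$. So left translation $f\mapsto f(y^{-1}\,\cdot\,)$ preserves $L^2_k$. It commutes with $R$, so it has the form $\varpi_k(l,t)\otimes1$. This extends $\varpi_k$ to $\Gamma$, and $\varpi_k(z)=e^{-\pi i/2k}$.

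The commutator of $\varpi_k(l,0)$ and $\varpi_k(l',0)$ is $e^{2\pi i\omega(l,l')/2k}$. So a nonzero invariant subspace contains eigenvectors for $(2k)^n$ distinct characters of the Lagrangian sublattice $\ZZ^n\oplus0$. Hence $\varpi_k$ is irreducible.

For $y=(l/2k,0)$ and $x=(v,t)$ we have $y^{-1}x=xy^{-1}\,(0,\omega(l,v)/2k)$. On $L^2_k$ this gives
\[ \varpi_k(l,0)\otimes1=\chi_l\,R(y^{-1})=\chi_l\,\big(1\otimes\pi_1(-\sqrt{\pi/k}\;l,\,0)\big). \]
As $k\to\infty$, the operators $\pi_1(-\sqrt{\pi/k}\,l,0)$ converge strongly to $1$. Applying them to the vacuum vector, we see that the norm of $\varpi_k(l,0)-T_{\chi_l}$ on $\cH_k$ tends to zero. Both operators preserve each $\cH_k$, so $\varpi(l,0)-T_{\chi_l}$ is compact. So is $\varpi(z)-1$.
\end{proof}

From now on $n\ge2$. Then $\ZZ^{2n}\rtimes\Sp(2n,\ZZ)$ has property (T). The group $\Gamma$ is a central extension of it with finite abelianization, so $\Gamma$ has property (T) as well \cite[\S1.5, \S1.7]{BHV08}.

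We use two consequences of property (T); see \cite{Wa75} and \cite[\S17.2]{BO08}.
\begin{itemize}
\item For each finite dimensional irreducible representation there is a central projection in $C^*(\Gamma)$ that acts, in every representation, as the projection onto its isotypic component. For the trivial representation this is the Kazhdan projection.
\item There are only finitely many irreducible representations of each finite dimension.
\end{itemize}
Let $e_j\in C^*(\Gamma)$ be the sum of the central projections of the irreducible representations that have dimension at most $j$ and are trivial on $z$.

\begin{lemma}\label{lem:central}
The image of $e_j$ in $A$ is central.
\end{lemma}
\begin{proof}
In a representation of $A$, the range of $e_j$ is the closed span of the $\Gamma$-invariant subspaces $Y$ of dimension at most $j$. Let $C_k\subset C(M)$ be the space of functions of degree $k$. The algebra of functions of degree zero is generated by the $\chi_l$, and $C_k$ is its module of sections of a line bundle over the torus.

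The span of $C_kY$ is $\Gamma$-invariant. It is a quotient of the balanced tensor product of $C_k$ and $Y$, which has the same dimension as $Y$. So it lies in the range of $e_j$. The spaces $C_k$ span a dense $*$-subalgebra of $C(M)$, so $e_j$ commutes with $C(M)$. It also commutes with $G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Let $r\ge1$ and $x\in KK_1(A,\CC)$. By Lemma \ref{lem:descent} it suffices to prove that
\begin{equation}\label{eq:goal}
r[\varrho]+x\ne0\qquad\text{in } E_1(A,\CC).
\end{equation}
We verify the hypotheses of Lemma \ref{lem:obstruction}. A bar denotes the conjugate algebra or Hilbert space.

\medskip
\emph{Step 1. The extension.}
Represent $x$ by a unital representation $\phi$ of $A$ on $\cH_0$ and a projection $P_0$ that commutes with $\phi(A)$ modulo compact operators. After adding a degenerate cycle, we may assume that $P_0\phi(a)P_0$ is compact only for $a=0$. Put
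\[ \cL=\cH^{\oplus r}\oplus\cH_0,\qquad\Theta=1\oplus P_0. \]
Let $B\subset\cB(\cL)$ be the preimage of $(\varrho^{\oplus r}\oplus\phi)(A)\subset\cQ(\cL)$, and let $T=\Theta B\Theta\subset\cB(\Theta\cL)$. Both are extensions of $A$ by the compact operators. The class of $T$ is $r[\varrho]+x$.

By Lemma \ref{lem:lift}, $\varpi^{\oplus r}\oplus\phi$ is a representation of $\Gamma$ by unitaries in $B$. Let $p\in B\omax\bar B$ be the image of the Kazhdan projection under $h\mapsto h\otimes\bar h$. We have $(h\otimes1)p=(1\otimes\bar h^{-1})p$, and therefore
\begin{equation}\label{eq:flip}
(e_j\otimes1)\,p=(1\otimes\bar e_j)\,p.
\end{equation}
Since $e_j$ is central in $C^*(\Gamma)$, the element $p_j=(1-e_j\otimes1)\,p$ is a projection.

Choose functions $f_1,\dots,f_N$ of degree one with $\sum|f_i|^2=1$. Put $b_i=T_{f_i}^{\oplus r}\oplus\phi(f_i)\in B$, and define
\[ w=\sum_i b_i\otimes\bar b_i,\qquad \tilde v_j=p_jwp_j+1-p_j\in B\omax\bar B. \]
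Compression by $\Theta$ is a unital completely positive map $B\to T$. It induces a map $B\omax\bar B\to T\omax\bar T$. Let $v_j$ be the image of $\tilde v_j$. The elements $v_j$ and $\tilde v_j$ have the same image in $A\omax\bar A$.

\medskip
\emph{Step 2. In $A\omax\bar A$, the element $w$ commutes with $p_j$, and $\tilde v_j$ is unitary.}
Represent $A\omax\bar A$ faithfully. The subalgebra $C(M)\otimes\overline{C(M)}=C(M\times M)$ contains
\[ w(y,y')=\sum_i f_i(y)\overline{f_i(y')}. \]
The vectors fixed by the unitaries $\chi_l\otimes\bar\chi_l$ form the spectral subspace of the closed $G$-invariant set of pairs $(y,y')$ that lie in the same circle fiber. This subspace reduces $w$ and $\Gamma$, and contains the range of $p$.

If $y=y'\,(0,t)$ then $w(y,y')=e^{4\pi it}$. So on this set $w$ is unimodular and $G$-invariant. On the spectral subspace, $w$ is therefore a unitary commuting with $\Gamma$. Thus $w$ commutes with $p$ and is unitary on its range. By Lemma \ref{lem:central} it also commutes with $e_j\otimes1$.

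\medskip
It remains to study $v_j$ as an operator. Identify $\cL\otimes\bar\cL$ with the Hilbert--Schmidt operators on $\cL$, so that $p$ projects onto those that commute with $\Gamma$. The decomposition of $\cL$ splits this space into four blocks. Each is invariant under $p$, $p_j$, $w$ and $\Theta\otimes\bar\Theta$, and $v_j$ acts as the compression of $\tilde v_j$ by $\Theta\otimes\bar\Theta$.

\medskip
\emph{Step 3. On the two mixed blocks, $v_j=1$.}
The element $z$ acts trivially on $\cH_0$ and has no nonzero fixed vector in $\cH$. So $p=0$ on these blocks.

\medskip
\emph{Step 4. On $\cH^{\oplus r}\otimes\bar\cH^{\oplus r}$, the operator $v_j$ is Fredholm of index $-r^2$.}
This block is a sum of $r^2$ copies of $\cH\otimes\bar\cH$, on which $p_j=p$ because $\varpi(e_j)=0$. The $\varpi_k$ are irreducible and pairwise inequivalent. So the range of $p$ in $\cH\otimes\bar\cH$ has the orthonormal basis $\xi_k=n_k^{-1/2}\,1_k$, $k\ge1$, where $1_k$ is the projection onto $\cH_k$.

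Since $T_{f_i}\cH_k\subset\cH_{k+1}$, we have $pw\xi_k=c_k\xi_{k+1}$ with
\[ c_k=(n_kn_{k+1})^{-1/2}\,\Tr\Big(1_k\sum_iT_{f_i}^*T_{f_i}\Big). \]
The operator $\sum T_{f_i}^*T_{f_i}-1$ is compact and $n_{k+1}/n_k\to1$, so $c_k\to1$. Thus $pwp$ is a compact perturbation of the unilateral shift, which has index $-1$.

\medskip
\emph{Step 5. On $P_0\cH_0\otimes\overline{P_0\cH_0}$, the operator $v_j$ is invertible for large $j$.}
The action on $\cH_0\otimes\bar\cH_0$ factors through $A\omax\bar A$. By Step 2, $\tilde v_j=wp_j+1-p_j$ is a unitary on this space. Put $P_1=P_0\otimes1$. We show that $\|[P_1,\tilde v_j]\|\to0$.

Let $e_\infty$ be the strong limit of the increasing projections $\phi(e_j)$. If a Hilbert--Schmidt operator $Z$ commutes with $\Gamma$, the nonzero eigenspaces of $ZZ^*$ are finite dimensional and invariant, so $Z=e_\infty Z$. Hence
\[ p_j\le(e_\infty-\phi(e_j))\otimes1, \]
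and $e_\infty-\phi(e_j)\to0$ strongly. For $c\in A\omax\bar A$, the commutator $[P_1,c]$ lies in $\cK(\cH_0)\otimes_{\min}\cB(\bar\cH_0)$. It follows that
\begin{equation}\label{eq:small}
\|[P_1,c]\,p_j\|\to0\qquad(j\to\infty).
\end{equation}
With $c=p$ this gives $(1-p)P_1p_j=(1-p)[P_1,p]\,p_j\to0$. By (\ref{eq:flip}) we also have
\[ (p-p_j)P_1p_j=p\,(1\otimes\bar e_j)P_1p_j=pP_1(1\otimes\bar e_j)\,p_j=0. \]
So $(1-p_j)P_1p_j\to0$, and hence $[P_1,p_j]\to0$ in norm. Using (\ref{eq:small}) with $c=w$,
\[ [P_1,\tilde v_j]=[P_1,w]\,p_j+(w-1)[P_1,p_j]\to0. \]
By (\ref{eq:flip}) the definition of $p_j$ is symmetric in the two tensor factors, so the same argument applies to $1\otimes\bar P_0$. The unitaries $\tilde v_j$ thus commute asymptotically with $P_0\otimes\bar P_0$, and their compressions are invertible for large $j$.

\medskip
For large $j$, the element $v_j\in T\omax\bar T$ has unitary image in $A\omax\bar A$ and acts as a Fredholm operator of index $-r^2$. Lemma \ref{lem:obstruction} gives (\ref{eq:goal}). Since $[D]$ is a Kasparov class, $[S]-[D]$ has infinite order. \qed

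\subsection{Proof of Theorem \ref{thm:index}}
For invertible $u\in A$, the Toeplitz operator $T_u$ is any lift of $\varrho(u)$ to $\cH$. The pairing of $[u]\in K_1(A)$ with an equivariant class is defined by descent and the trivial representation. By Lemma \ref{lem:descent}, $\Ind T_u=\langle[u],[S]\rangle$.

Let $n\ge3$, and write $v=(x,\xi)\in\RR^n\oplus\RR^n$ in standard symplectic coordinates. The subgroup $\SL(n,\ZZ)\subset\Sp(2n,\ZZ)$ that preserves this splitting lifts to $G$, through its action on $L^2(\RR^n)$ by change of variables. Together with the Lagrangian sublattice $\ZZ^n\oplus0$ it generates
\[ \Gamma_1=\ZZ^n\rtimes\SL(n,\ZZ)\subset\Gamma. \]
This group has property (T) \cite[\S1.7]{BHV08}. Let $p'$ be its Kazhdan projection.

The functions $\chi_l$, $l\in\ZZ^n\oplus0$, are all equal to $1$ exactly on
\[ Y=\{\xi=0\}\cong(\RR^n/\ZZ^n)\times(\RR/\tfrac12\ZZ)\subset M. \]
The function $e^{4\pi it}$ on $Y$ is $\SL(n,\ZZ)$-invariant. Extend it to a function $f$ of degree one on $M$. In any representation of $A$, the range of $p'$ lies in the spectral subspace of $Y$, where $f$ is a unitary commuting with $\Gamma_1$. So
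\[ u=p'fp'+1-p'\in A \]
is unitary.

The representation $\varpi_k$ is trivial on $2k\ZZ^n\oplus0$. By the proof of Lemma \ref{lem:lift}, each character of $(\ZZ/2k)^n$ occurs in $\cH_k$ exactly once. The group $\SL(n,\ZZ)$ is perfect, so it acts trivially on the line fixed by $\ZZ^n$. Hence $\varpi_k(p')$ has rank one for every $k\ge1$.

Since $T_f\cH_k\subset\cH_{k+1}$, the operator $\varpi(p')T_f\varpi(p')$ is a weighted unilateral shift on the range of $\varpi(p')$. It is Fredholm because $u$ is invertible. So $\Ind T_u=-1$.

By Theorem \ref{thm:main}, $\langle[u],[D]\rangle=\langle[u]\cdot\gamma_M,[S]\rangle$, where $\gamma_M$ acts by descent. Here $\gamma_M$ is the restriction of $\eta\cdot d$ to $G$, tensored with $C(M)$. The group $G$ acts properly on $X$, so the full and reduced crossed products of $C_0(X\times M)$ agree. Therefore $[u]\cdot\gamma_M$ depends only on the image of $u$ in $C(M)\rtimes_rG$. A regular representation has no nonzero $\SL(n,\ZZ)$-fixed vector, so this image is $1$. Thus $\langle[u],[D]\rangle=0$. \qed

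\appendix

\section{Deformations in $E$-theory}\label{app:E}

We use equivariant $E$-theory for separable $C^*$-algebras, as in \cite{GHT00}, and the following standard facts.

\begin{enumerate}
\item[(E1)] There is a functor $KK^G\to E^G$, compatible with restriction, maximal tensor products, and descent to full crossed products. It is bijective on $KK^G(A,B)$ if $A$ is nuclear and proper \cite[Appendix]{KS03}.
\item[(E2)] An equivariant extension of $A$ by $J$ has a class in $E_1^G(A,J)$. This class is natural for morphisms of extensions, additive for direct sums of Busby invariants, and compatible with maximal tensor products and descent. It induces the boundary map in $K$-theory. An odd Kasparov cycle with operator $F$ has the same class as the extension with Busby invariant $a\mapsto a(1+F)/2$.
\item[(E3)] An equivariant surjection with equivariantly contractible kernel is invertible in $E^G$.
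\item[(E4)] A continuous exact functor between categories of equivariant $C^*$-algebras acts on homotopy classes of asymptotic morphisms \cite[Chapter 3]{GHT00}. If it commutes with suspension and preserves Morita equivalences, it acts on $E$-theory.
\item[(E5)] An action of $G$ by automorphisms of an extension is continuous if it is continuous on the ideal and on the quotient \cite{Br00}.
\end{enumerate}

A \emph{deformation} from $B_0$ to $B_1$ is a $G$-equivariant $C[0,1]$-algebra with these fibers at $0$ and $1$, which is equivariantly trivial over $(0,1]$. By (E3) the evaluation $\ev_0$ is invertible. The class of the deformation is
\[ \ev_0^{-1}\cdot\ev_1\in E^G(B_0,B_1). \]

Let $\cG=\{\cG_t\}_{t\in[0,1]}$ be a smooth $G$-equivariant family of amenable Lie groupoids that is equivariantly trivial over $(0,1]$. Its adiabatic groupoid is a family over the square of parameters $(\epsilon,t)\in[0,1]^2$. The fiber is $\cG_t$ if $\epsilon>0$, and the Lie algebroid of $\cG_t$, viewed as a bundle of vector groups, if $\epsilon=0$. Each edge of the square, and the diagonal $\epsilon=t$, gives a deformation.

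\begin{lemma}\label{lem:square}
The two paths along the edges from $(0,0)$ to $(1,1)$, and the diagonal, give the same class in $E^G$.
\end{lemma}
\begin{proof}
Let $B$ be the $C^*$-algebra of the adiabatic groupoid. Evaluation at $(0,0)$ is restriction to $\epsilon=0$ followed by restriction to $t=0$. Both maps are surjective with kernel a cone, so $\ev_{(0,0)}$ is invertible on $B$.

Let $y$ be the class of an edge, or of the diagonal, running from a corner $a$ to a corner $a'$. The evaluations $\ev_a$ and $\ev_{a'}$ factor through restriction to this segment, so $\ev_a\cdot y=\ev_{a'}$. Each of the three paths therefore gives $\ev_{(0,0)}^{-1}\cdot\ev_{(1,1)}$.
\end{proof}

\section{The Tensor Square of an Extension}

\begin{lemma}\label{lem:obstruction}
Let $T\subset\cB(\cL)$ be a separable unital $C^*$-algebra that contains $\cK=\cK(\cL)$, and let $A=T/\cK$. Suppose that $v\in T\omax\bar T$ has invertible image in $A\omax\bar A$, and acts on $\cL\otimes\bar\cL$ as a Fredholm operator of nonzero index. Then the class of the extension $T$ in $E_1(A,\CC)$ is nonzero.
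\end{lemma}
\begin{proof}
Let $C=T\omax\bar T$, with the ideals
\[ I_0=\cK\otimes\bar\cK,\qquad I_1=\cK\otimes\bar T,\qquad I_2=T\otimes\bar\cK. \]
The maximal tensor product is exact, so $C/I_1=A\omax\bar T$ and $C/(I_1+I_2)=A\omax\bar A$.

Since $\cK$ is nuclear, the representation of $C$ on $\cL\otimes\bar\cL$ is faithful on $I_1$ and on $I_2$. Its kernel therefore annihilates $I_1+I_2$, so the representation is faithful on $I_1+I_2$. It maps $I_0$ onto the compact operators. It follows that
\[ C/I_0\to(A\omax\bar A)\oplus\cQ(\cL\otimes\bar\cL) \]
is injective. Thus $v$ is invertible in $C/I_0$, and its boundary in $K_0(I_0)=\ZZ$ is its Fredholm index. By naturality, the boundary map
\[ \partial:K_1(A\omax\bar T)\to K_0(I_1)=K_0(\bar T) \]
sends $[v]$ to the image of this index under $K_0(\bar\cK)\to K_0(\bar T)$.

Suppose that the class of $T$ is zero. By (E2) we have $\partial=0$. The index map $K_1(A)\to K_0(\cK)$ is zero as well, and so is its conjugate. Hence $K_0(\bar\cK)\to K_0(\bar T)$ is injective. This forces the index of $v$ to vanish, a contradiction.
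\end{proof}

\section{Notation}

\begin{tabular}{ll}
$\cF$, $\KF$, $s$ & Bargmann--Fock space, $\cK(\cF)$, vacuum projection\\[2pt]
$L$, $K$ & structure group of a contact manifold, and $U(n)\subset L$\\[2pt]
$Q$, $x_Q$ & bundle of contact frames, associated bundle functor\\[2pt]
$\cA=\KF_Q$ & algebra of Hermite symbols\\[2pt]
$X$, $d$, $\eta$, $\gamma$ & $T^*(L/K)$, its Dirac and dual Dirac classes, and $\eta\cdot d$\\[2pt]
$W_t$, $\beta_t$ & model tangent spaces and their Thom classes\\[2pt]
$\iota$ & model Szeg\H{o} class\\[2pt]
$\kappa$, $\delta$ & classes of the deformations $\{W_t\}$ and $\{\Heis_\epsilon\}$\\[2pt]
$\Op_e$, $\Op_H$ & classes of the classical and Heisenberg tangent groupoids\\[2pt]
$\cH$, $\varpi$, $\varrho$ & Hardy space, action of $\Gamma$ on it, Toeplitz Busby invariant
\end{tabular}

\end{document}
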